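\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\mathrm{p.v.}\!}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The best constant in Bernstein's inequality\\ on analytic Jordan arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalmykov and Nagy found the leading term of the best constant in Bernstein's inequality on an analytic Jordan arc. We find the second term at every point of the arc. Where the two normal derivatives of Green's function differ, it is a negative constant given by the conformal welding of the arc, and we determine the best constant up to an exponentially small error. A two-term formula with error $O(1/n)$ holds uniformly on inner subarcs, also for rational functions. It follows that the factor $1+o(1)$ in the inequality can be omitted for large degrees at all but finitely many points, but in general not at all points.

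Classification (MSC 2020): 41A17, 30C10, 30E10
\end{abstract}

\section*{Introduction}

Let $K=\gamma([-1,1])$ be an analytic Jordan arc, that is, $\gamma$ is holomorphic and injective near $[-1,1]$. Put $\Omega:=\bC_\infty\setminus K$, and let $\Phi$ map $\Omega$ conformally onto the exterior of the unit disk with $\Phi(\infty)=\infty$. The boundary values of a function $F$ on the two sides of $K$ are denoted by $F_\pm$. If $z_0\in K$ is not an endpoint, then $\partial_\pm$ stand for the derivatives at $z_0$ along the two normals, and
\[
a_\pm:=\partial_\pm g_\Omega(\cdot,\infty),
\]
where $g_\Omega$ is Green's function. We study
\[
B_n(z_0):=\max\{|P'(z_0)|:\ P\text{ is a polynomial},\ \deg P\le n,\ \|P\|_K\le1\}.
\]

Kalmykov and Nagy \cite{KN15}, confirming a conjecture from \cite{NT13}, proved that
\begin{equation}\label{eq:KN}
B_n(z_0)\le(1+o(1))\,n\max(a_+,a_-)
\end{equation}
and that this is asymptotically sharp. Totik \cite{Tot17} extended \eqref{eq:KN} to $C^2$ arcs and found the leading term at the endpoints. Rational functions were treated in \cite{KNT17}. For segments and circular arcs the $o(1)$ is not needed, see \cite{NT13}. The survey \cite[Problem 1 and the comment after it]{KNT21} raises the question of the actual $n$-th constants in such inequalities.

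We need some notation to describe them. Define $\alpha\in(0,\pi)$ and $\kappa$ by
\[
\Phi_-(z_0)=e^{2i\alpha}\Phi_+(z_0),\qquad \kappa:=\frac{\sqrt{a_+a_-}}{2\sin\alpha}.
\]
Let $X$ be the conformal map of $\Omega$ onto the upper half-plane such that $X_+(z_0)=\infty$, $X_-(z_0)=0$ and $X_+(z)X_-(z)\to1$ as $z\to z_0$. The \emph{welding} $\sigma$ is the involution of $\bR\cup\{\infty\}$ that exchanges $X_+(z)$ and $X_-(z)$ for every $z\in K$. Put
\[
E:=\frac\kappa\pi\int_\bR\log(1+|\sigma'(x)|)\,dx>0,\qquad
\chi:=\frac1{2\pi}\,\pv\int_\bR\log(1+|\sigma'(x)|)\,\frac{dx}x .
\]
For a circular arc, $\sigma(x)=1/x$, $E=2\kappa$ and $\chi=0$.

The first main result concerns the points where $a_+\ne a_-$. Unless $K$ is a segment, this excludes only finitely many points.

\begin{thm}\label{thm:main}
Suppose that $a_+>a_-$ at $z_0$. Then there are $q\in(0,1)$ and a function $H(s,\varphi)$, real analytic for small $|s|$ and $\varphi\in\bR$, and $\pi$-periodic in $\varphi$, such that
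\[
B_n(z_0)=na_+-E+\frac{4\kappa^2\sin^2(n\alpha+\chi)}{(a_+-a_-)\,n}
+\frac{H(1/n,n\alpha)}{n^2}+O(q^n).
\]
\end{thm}

The function $H$ comes from an explicit maximum over one complex parameter, see \eqref{eq:max}.

The third term above blows up as $a_+-a_-\to0$. The second main result is uniform through this transition, and it allows finite poles. Given $\zeta_1,\dots,\zeta_n\in\Omega$, let $\mathcal R$ be the space of rational functions whose poles, counted with multiplicity, are among these points. Let $B$ be the maximum of $|P'(z_0)|$ over $P\in\mathcal R$ with $\|P\|_K\le1$. For each $j$ take a conformal map of $\Omega$ onto the exterior of the unit disk sending $\zeta_j$ to $\infty$, and let $\Pi$ be the product of these maps. Put
\[
A_\pm:=\sum_{j=1}^n\partial_\pm g_\Omega(\cdot,\zeta_j),\qquad
e^{2i\varphi}:=\frac{\Pi_-(z_0)}{\Pi_+(z_0)}.
\]
For polynomials, $B=B_n(z_0)$, $\Pi=\Phi^n$, $A_\pm=na_\pm$ and $\varphi=n\alpha$.

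Let $\mathcal A$ consist of the holomorphic functions $F$ on $\Omega$ such that $F\circ\Phi^{-1}$ continues analytically across the unit circle and $|F_+|+|F_-|\le1$ on $K$. The following function depends on $K$ and $z_0$ only:
\begin{multline*}
\Psi(d,\varphi):=\sup\big\{d\,(|F_+(z_0)|-|F_-(z_0)|)+\partial_+|F|+\partial_-|F|:\\
F\in\mathcal A,\ |F_+(z_0)-e^{2i\varphi}F_-(z_0)|=1\big\}.
\end{multline*}

\begin{thm}\label{thm:uniform}
Let $Z\subset\Omega$ be compact, and let $K_0$ be a closed subarc of $K$ containing neither endpoint. Then, as $n\to\infty$,
\[
B=\frac{A_++A_-}2+\Psi\Big(\frac{A_+-A_-}2,\varphi\Big)+O\Big(\frac1n\Big)
\]
uniformly in $z_0\in K_0$ and $\zeta_1,\dots,\zeta_n\in Z$.
\end{thm}

The supremum can be restricted to an explicit family of functions, see \eqref{eq:beta}. If $a_+=a_-$, then the second term of $B_n(z_0)$ is $\Psi(0,n\alpha)$, which may oscillate. For example, on $K=[-1,1]$ we get, locally uniformly in $(-1,1)$,
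\begin{equation}\label{eq:segment}
B_n(x)=\frac n{\sqrt{1-x^2}}-\frac{|\cos(n\arccos x)|}{1-x^2}+O\Big(\frac1n\Big).
\end{equation}

The same method adds a second term to the result of \cite{Tot17} at the endpoints.

\begin{thm}\label{thm:end}
Let $z_0$ be an endpoint of $K$. Let $\sigma$ be the welding of the conformal map of $\Omega$ onto the upper half-plane that sends $z_0$ to $\infty$ and $\infty$ to $i$. Then $B_n(z_0)=M(n+\ell)^2+O(1)$, where
\[
M=\lim_{z\to z_0}2|z-z_0|\,a_\pm(z)^2,\qquad
\ell=\frac1{2\pi}\,\pv\int_\bR\log\frac2{1+|\sigma'(x)|}\,dx .
\]
\end{thm}

Finally, we determine the size of the $o(1)$ in \eqref{eq:KN}.

\begin{thm}\label{thm:sharp}
\textup{(a)} There is a constant $C_K$ such that $B_n(z_0)\le(n+C_K)\max(a_+,a_-)$ for all $n\ge1$ and all $z_0\in K$ other than the endpoints.

\textup{(b)} If $K$ is not a segment, then for all but finitely many $z_0\in K$ we have $B_n(z_0)<n\max(a_+,a_-)$ whenever $n\ge n_0(z_0)$.

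\textup{(c)} If $K=\{x+ix^3:-1\le x\le1\}$ and $z_0=0$, then $a_+=a_-$, and there are $E^*>0$ and $q\in(0,1)$ such that $B_n(0)=na_++E^*+O(q^n)$ for odd $n$.
\end{thm}

As in \cite{Wid69} and \cite{KN15}, we begin by opening up the arc. Our lower bounds use Faber-type functions close to $F_+\Pi_++F_-\Pi_-$. This construction is due to Widom \cite[Lemma 11.2]{Wid69}; see also Alpan \cite{Alp22}. Two ideas are shared with the work of Buchecker, Eichinger, Rubin and Wennman \cite{BERW26} on Chebyshev polynomials of an arc. They take $|F_\pm|$ proportional to the two densities of harmonic measure, and they put the dual measure on the extremal points of the trial function. In our problem the densities have double poles at $z_0$ and contain a complex parameter, which must be tuned to $n$. Our upper bounds come from an analogue of the interpolation formula of M.~Riesz \cite{Rie14}. Analyticity is used throughout, and systems of arcs are not considered.

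\section{Opening up the arc}

Below, $n$ is large. The positive constants $C,h,p,\eps_0,\dots$ and those in $O(\cdot)$ depend only on $K$, $K_0$ and $Z$.

Put $\Gamma(t):=\gamma(\cos t)$. For small $h_0$, $\Gamma$ maps the strip $0<\Im t\le h_0$, taken modulo $2\pi$, conformally onto a collar around $K$ that misses $Z$. For a function $F$ on $\Omega$ we write $F(t)$ instead of $F(\Gamma(t))$, and then a prime means $d/dt$. For real $t$, the two boundary values of $F$ at $\Gamma(t)$ are $F(t)$ and $F(-t)$. An even $2\pi$-periodic function that is holomorphic near $\bR$ is a holomorphic function of $z=\Gamma(t)$ near $K$.

By reflection, $\Phi(t)=e^{-i\theta(t)}$, where $\theta$ is holomorphic for $|\Im t|\le h_0$, $\theta(t+2\pi)=\theta(t)+2\pi$, and $\theta$ is real with $\theta'>0$ on $\bR$. Each factor of $\Pi$ is a M\"obius transform of $\Phi$ from a compact family. Hence $A_\pm\le Cn$ and
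\begin{equation}\label{eq:Pi}
|\Pi(t)|=|\Pi(\bar t)|^{-1}\ge e^{2pn\Im t},\qquad 0\le\Im t\le h_0 .
\end{equation}

Reversing $\gamma$ if necessary, we have $z_0=\Gamma(t_0)$, where $t_0\in(0,\pi)$ corresponds to the side $+$. Theorems \ref{thm:main} and \ref{thm:uniform} are homogeneous under dilations, and $|\Gamma'(t_0)|$ stays between two positive constants for $z_0\in K_0$. So we may assume $|\Gamma'(t_0)|=1$. Then $\partial_\pm F=iF'(\pm t_0)$ for holomorphic $F$, $a_\pm=\theta'(\pm t_0)$ and $2\alpha=\theta(t_0)-\theta(-t_0)$. Furthermore,
\begin{equation}\label{eq:X}
X(t)=-\sqrt{\frac{a_+}{a_-}}\;
\frac{\sin\frac12(\theta(t)-\theta(-t_0))}{\sin\frac12(\theta(t)-\theta(t_0))},
\end{equation}
so that $-1/X(t)\sim\kappa(t-t_0)$ at $t_0$ and $X(t)\sim\kappa(t+t_0)$ at $-t_0$. The welding satisfies $\sigma(X(t))=X(-t)$ and $|\sigma'(X(t))|=X'(-t)/X'(t)$.

We write $Y[x]$ for the value of a function $Y$ at the point where $X=x$. Suppose that $Y$ is holomorphic and zero-free on the closed half-plane, $\infty$ included, except for a possible zero at $x=0$. Then
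\begin{equation}\label{eq:outer}
\partial_+\log|Y|=\frac\kappa\pi\,\pv\int_\bR\log\Big|\frac{Y[x]}{Y[\infty]}\Big|\,dx .
\end{equation}
Indeed, if $\log(Y[x]/Y[\infty])=b/x+O(x^{-2})$, then the left side is $\kappa\Im b$, and so is the right side by Cauchy's theorem on large half-disks.

\section{A family of functions with $|F_+|+|F_-|=1$}

Let $w:=\kappa(X-1/X)'$. This function is positive on $\bR$, and $w(t)=(t\mp t_0)^{-2}+O(1)$ at $\pm t_0$. For $c\in\bC$ put
\begin{gather*}
Q_c:=\frac{(X-c)(X-\bar c)}{(1+|c|^2)(1+X^2)},\qquad \rho_c:=Q_cw,\\
R_c(t):=\rho_c(t)+\rho_c(-t),\qquad S_c:=\frac{R_c}w,\qquad
\lambda_c:=\frac{\rho_c}{R_c}=\frac{Q_c}{S_c}.
\end{gather*}
After decreasing $h_0$, the functions $Q_c$ and $S_c$ are holomorphic and uniformly bounded for $|\Im t|\le h_0$. They depend smoothly on $c\in\bC_\infty$. We have $S_c(\pm t_0)=1$, $\lambda_c(t_0)=1/(1+|c|^2)$ and
\begin{equation}\label{eq:R}
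R_c(t)=\frac1{(t-t_0)^2}+\frac{\tau}{t-t_0}+O(1),\qquad
\tau=\tau(c):=\frac{4\kappa\Re c}{1+|c|^2}.
\end{equation}

For real $t$, $Q_c(t)$ is the square of the chordal distance $\operatorname{ch}(X(t),c)$. Thus $S_c(t)$ is comparable to $\operatorname{ch}(X(t),c)^2+\operatorname{ch}(X(-t),c)^2$. With $e_0:=X(0)>0$ and $e_1:=X(\pi)<0$, the triangle inequality gives
\begin{equation}\label{eq:S}
C\,S_c(t)\ge(t-j\pi)^2+\operatorname{ch}(c,e_j)^2,\qquad |t-j\pi|\le\pi/2,\quad j=0,1.
\end{equation}
The family therefore degenerates only at $e_0$ and $e_1$. For $0<\eps\le\eps_0$ let $\Delta_j:=\{c:|c-e_j|<\eps\}$ and $\Delta:=\Delta_0\cup\Delta_1$. Here $\eps_0<\min(1,e_0,|e_1|)/2$.

Let $D_c$ be the outer function in $\Omega$ with boundary modulus $S_c$. Explicitly, if $\log S_c=\sum s_ke^{ik\theta}$, then $\log D_c=s_0+2\sum_{k\ge1}s_k\Phi^{-k}$. With $c^*:=\Re c-i|\Im c|$ we define
\[
F_c:=\frac{(X-c)(X-c^*)}{(1+|c|^2)(X+i)^2D_c},\qquad G_c:=\Pi F_c .
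\]
Then $G_c=\lambda_cU_c$, where
\[
U_c:=\Pi\,V_c\,\frac{X-c^*}{X-\bar c},\qquad V_c:=\frac{X-i}{X+i}\cdot\frac{S_c}{D_c}.
\]
On $\bR$ we have $|U_c|=|V_c|=1$, hence $|F_c(t)|+|F_c(-t)|=1$. In particular, $F_c\in\mathcal A$ if $c\ne e_0,e_1$.

\begin{lem}\label{lem:est}
\textup{(a)} There are $C_0$ and $h$ with the following property. If $C_0n^{-1/2}\le\eps\le\eps_0$ and $c\notin\Delta$, then for $|\Im t|\le2h\eps$ the function $V_c$ is holomorphic, $|S_c(t)|\ge\eps^2/C$ and $\big|\log|V_c(t)|\big|\le pn|\Im t|$. Consequently, for $0\le\Im t\le2h\eps$,
\begin{equation}\label{eq:U}
\Big|\frac{U_c(-t)}{U_c(t)}\Big|\le e^{-2pn\Im t},\qquad
\Big|\frac{\Pi(t)}{U_c(t)}\Big|\le e^{pn\Im t}\le|U_c(t)| .
\end{equation}

\textup{(b)} The numbers $V_c(\pm t_0)$ and $v_\pm(c):=\partial_\pm\log|V_c|$ are uniformly bounded and uniformly Lipschitz functions of $c\in\bC_\infty$.
\end{lem}

\begin{proof}
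(a) On $\bR$ we have $S_c\ge\eps^2/C$ by \eqref{eq:S}. Also $|S_c'|\le C\sqrt{S_c}$ there, because $S_c$ is nonnegative with bounded second derivative. By Taylor's formula, if $h_1$ is small and $|\Im t|\le h_1\eps$, then
\[
|S_c(t)-S_c(\Re t)|\le\tfrac12S_c(\Re t),\qquad |S_c'(t)|\le C\sqrt{S_c(\Re t)}.
\]
So $\log S_c$ is holomorphic in this strip, with derivative $O(1/\eps)$. It follows that $|ks_k|\le C\eps^{-1}e^{-\eps|k|/C}$. Summing, we see that $(\log D_c)'$ and $(\log V_c)'$ are $O(\eps^{-2})$ in a strip $|\Im t|\le2h\eps$. This bound is at most $pn$ if $C_0$ is large. Now \eqref{eq:U} follows from \eqref{eq:Pi}, from $|X-c^*|\ge|X-\bar c|$ in $\Omega$, and from $|U_c(\bar t)|=1/|U_c(t)|$.

(b) The function $R_c(t)$ is even about $t=j\pi$, and it has a minimum at $(t,c)=(j\pi,e_j)$. Hence $\nabla_cS_c(t)=O((t-j\pi)^2+|c-e_j|)$ near this point. Together with \eqref{eq:S} this gives
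\[
\int_{-\pi}^{\pi}|\nabla_c\log S_c(t)|\,dt\le C ,
\]
so $c\mapsto\log S_c$ is Lipschitz into $L^1$. Using a smooth cut-off, split the Schwarz integral for $\log D_c$ into a part near $\pm t_0$ and the rest. The first part is smooth in $(t,c)$ by \eqref{eq:S}. At $\pm t_0$, the second part and its derivative are bounded linear functionals of $\log S_c\in L^1$.
\end{proof}

Let $c\ne0,e_0,e_1$. On $\bR$ write $U_c=e^{-i\psi}$ with a real analytic $\psi$, and put
\[
m(t):=\frac{\psi(t)+\psi(-t)}2,\qquad \delta(t):=\frac{\psi(t)-\psi(-t)}2 .
\]
By the Cauchy--Riemann equations, $\psi'$ is the normal derivative of $\log|U_c|$. So $\delta'\ge pn$ under the conditions of Lemma \ref{lem:est}(a). We abbreviate
\[
\delta_c:=\delta(t_0),\quad N(c):=\delta'(t_0),\quad \mu(c):=m'(t_0),\quad
u(c):=\frac{1-|c|^2}{1+|c|^2},
\]
and $y(c):=\max(-\Im c,0)$. The definition of $U_c$ gives
\begin{gather}
N+\mu=A_++v_++2\kappa y,\qquad N-\mu=A_-+v_-+\frac{2\kappa y}{|c|^2},\label{eq:mu}\\
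e^{2i\delta_c}=e^{2i\varphi}\,\frac{c^*}{\bar c}\,\frac{V_c(-t_0)}{V_c(t_0)}.\label{eq:delta}
\end{gather}
These formulas define $N$, $\mu$ and $e^{2i\delta_c}$ as continuous functions on all of $\bC\setminus\{0\}$, and $N\ge pn$ there. Finally, let
\[
J(G):=\partial_+|G|+\partial_-|G| .
\]
Since $\lambda_c$ is positive on $\bR$ near $\pm t_0$, we have $\partial_\pm|\lambda_c|=0$, and therefore
\begin{equation}\label{eq:J}
J(G_c)=\lambda_c(t_0)\psi'(t_0)+\lambda_c(-t_0)\psi'(-t_0)=N+u\mu .
\end{equation}

\section{Two rational inequalities on the arc}

In this section $C_0n^{-1/2}\le\eps\le\eps_0$, $c\in\bC\setminus\Delta$ and
\[
\eta:=n\,\eps^{-6}e^{-phn\eps}.
\]

\begin{prop}\label{prop:lower}
Let $f_c(t):=G_c(t)+G_c(-t)$. Then $B\ge|f_c'(t_0)|-C\eta$. This remains true if $c^*$ is replaced by $c$ in the definition of $F_c$. With the original definition and $c\ne0$, we also have
\begin{equation}\label{eq:fc}
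|f_c'(t_0)|\ge(N+u\mu)\,|\sin\delta_c| .
\end{equation}
\end{prop}

\begin{proof}
For both definitions, $|f_c|\le1$ on $\bR$ and $|G_c|\le C|\Pi V_c/S_c|$ for $|\Im t|\le2h\eps$. Moreover, $|f_c'(t_0)|\le Cn$ by Lemma \ref{lem:est}(b).

Let $L$ be the curve $\Gamma(\{\Im t=h\eps\})$, positively oriented. Near $L$ define $G^\sharp(\Gamma(t)):=G_c(-t)$. By \eqref{eq:Pi} and Lemma \ref{lem:est}(a), $|G^\sharp|\le C\eps^{-2}e^{-phn\eps}$ on $L$. Put
\[
I(z):=\frac1{2\pi i}\int_L\frac{G^\sharp(\zeta)}{\zeta-z}\,d\zeta,\qquad
P:=\begin{cases}f_c-I&\text{inside }L,\\ G_c-I&\text{outside }L,\end{cases}
\]
where the even function $f_c$ is regarded as a function of $z$. The jump of $I$ across $L$ is $G^\sharp=f_c-G_c$. So $P$ is meromorphic on the sphere, and $P\in\mathcal R$. As $\operatorname{dist}(K,L)\ge\eps^2/C$, both $I$ and $dI/dz$ are $O(\eta/n)$ on $K$. This proves the bound for $B$.

On $\bR$ we have $f_c=e^{-im}(\cos\delta-i(2\lambda_c-1)\sin\delta)$. Differentiation gives $\Re(e^{im}f_c')(t_0)=-(N+u\mu)\sin\delta_c$, and \eqref{eq:fc} follows.
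\end{proof}

\begin{prop}\label{prop:upper}
Suppose that $c\ne0$ and $N\cos\delta_c=\tau\sin\delta_c$. If $P\in\mathcal R$, $\|P\|_K\le1$ and $f:=P\circ\Gamma$, then
\[
|f'(t_0)+i\mu f(t_0)|\le N|\sin\delta_c|+C\eta .
\]
\end{prop}

\begin{proof}
We drop the index $c$ from $U_c$, $R_c$ and $\rho_c$. Consider the odd, $2\pi$-periodic meromorphic functions
\[
k_1:=\frac{fRe^{im}}{\sin\delta}=\frac{-2ifR}{U(t)-U(-t)},\qquad
k_2:=R\cot\delta=-iR\,\frac{U(t)+U(-t)}{U(t)-U(-t)} .
\]
By \eqref{eq:U}, all their poles in $|\Im t|\le h\eps$ are real. We first show that for each of them the sum of the residues over a period is $O(\eta)$.

On the line $\Im t=h\eps$ we have $|R|\le C\eps^{-2}$, and $|f|\le|\Pi|$ by the maximum principle. So \eqref{eq:U} gives $k_1=-2ifR/U+O(\eta)$ and $k_2=-iR+O(\eta)$ there. The differentials
\begin{equation}\label{eq:diff}
\begin{split}
\frac{fR}U\,dt&=\kappa\,\frac P\Pi\,D_c\,(X+i)^2\,\frac{X-\bar c}{X-c^*}\,\frac{dX}{X^2},\\
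\rho\,dt&=\kappa\,\frac{(X-c)(X-\bar c)}{1+|c|^2}\,\frac{dX}{X^2}
\end{split}
\end{equation}
are holomorphic in the simply connected domain $\Omega$. Hence their integrals over a period of this line vanish. The integral of $\rho(-t)$ is the complex conjugate of that of $\rho(t)$, so it vanishes too. Thus the integrals of $k_1$ and $k_2$ are $O(\eta)$. By oddness the same holds on $\Im t=-h\eps$, and the residue theorem proves the claim.

Note that $\sin\delta_c\ne0$, because $N>0$. Let $t_1,t_2,\dots$ be the zeros of $\sin\delta$ in a period, and let $r_j:=R(t_j)/\delta'(t_j)>0$. The residues at $t_0$ and $-t_0$ are equal. By \eqref{eq:R}, the claim reads
\begin{gather*}
\frac{2e^{im(t_0)}}{\sin\delta_c}\Big(f'(t_0)+(i\mu+\tau-N\cot\delta_c)f(t_0)\Big)
+\sum_{j\ge1}\pm r_je^{im(t_j)}f(t_j)=O(\eta),\\
2\Big(\tau\cot\delta_c-\frac N{\sin^2\delta_c}\Big)+\sum_{j\ge1}r_j=O(\eta).
\end{gather*}
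Since $\tau=N\cot\delta_c$, the second relation says that $\sum r_j=2N+O(\eta)$. The first one now gives the assertion.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:uniform}}

\subsection{Auxiliary results}

Call $G$ \emph{admissible} if $G/\Pi\in\mathcal A$ and $|G(t_0)-G(-t_0)|=1$. Since $\partial_\pm|\Pi|=A_\pm$, we have
\[
\beta:=\sup\{J(G):G\text{ admissible}\}=\frac{A_++A_-}2+\Psi\Big(\frac{A_+-A_-}2,\varphi\Big).
\]

\begin{lem}\label{lem:dual}
Let $c\ne0,e_0,e_1$ and $\cos\delta_c=0$. Then $G_c$ is admissible, and every admissible $G$ satisfies
\[
J(G)\le N+(|G(t_0)|-|G(-t_0)|)\,\mu .
\]
If equality holds, then a unimodular constant multiple of $G/U_c$ is nonnegative on $\bR$.
\end{lem}

\begin{proof}
We have $U_c(-t_0)=-U_c(t_0)$, so $G_c$ is admissible. For an admissible $G$, the numbers $G(t_0)$ and $-G(-t_0)$ lie on one ray from the origin, and their moduli add up to $1$. After multiplying $G$ by a unimodular constant, $W:=G/U_c$ therefore satisfies $W(\pm t_0)=|G(\pm t_0)|$.

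Let $k:=\rho_c-R_cW$. As in \eqref{eq:diff}, $k\,dt$ is holomorphic in $\Omega$. Its only real poles are at $\pm t_0$. The coefficients of $(t\mp t_0)^{-2}$ are $\lambda_c(\pm t_0)-W(\pm t_0)$, and their sum is $0$. The imaginary parts of the residues are $-\Im W'(\pm t_0)$. Integrate $k$ over a period of $\bR$, passing above $\pm t_0$ on semicircles of equal radius. The divergent terms cancel as the radius tends to $0$. Taking real parts and symmetrizing the integrand, we obtain
\[
\pi\sum_\pm\Im W'(\pm t_0)=\frac12\int_{-\pi}^{\pi}R_c(t)\big(1-\Re W(t)-\Re W(-t)\big)\,dt\ge0 .
\]
The inequality holds because $|W(t)|+|W(-t)|\le1$, and equality forces $W\ge0$ on $\bR$. It remains to note that
\[
-\Im W'(\pm t_0)=\partial_\pm|W|=\partial_\pm|G|-|G(\pm t_0)|\,(N\pm\mu).
\]
This is clear where $W(\pm t_0)>0$. If, say, $W(-t_0)=0$, then $|W|$ attains its maximum $1$ on $\bR$ at $t_0$. Hence $|W(-t)|\le1-|W(t)|=O((t-t_0)^2)$, and all three expressions vanish at $-t_0$.
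\end{proof}

The bounds of Propositions \ref{prop:lower} and \ref{prop:upper} agree when $\mu=0$. The next lemma provides such a parameter, or a substitute for it.

\begin{lem}\label{lem:choice}
Let $\nu$ be a bounded continuous real function on $\bC\setminus\{0\}$, let $0<\eps\le\eps_0$, and let $r>0$ be small. Then the set $\Sigma:=\{c\notin\Delta\cup\{0\}:\cos(\delta_c+\nu(c))=0\}$ contains at least one of the following:
\begin{itemize}
\item[\textup{(i)}] a point with $\mu=0$;
\item[\textup{(ii)}] a point with $|c|=r$ and $0<\mu\le Cn$, or a point with $|c|=1/r$ and $-Cn\le\mu<0$;
\item[\textup{(iii)}] two points $c_1,c_2$ of the same circle $\partial\Delta_j$ with $-C\eps\le\mu(c_1)<0<\mu(c_2)\le C\eps$.
\end{itemize}
In every case there are $c_1,c_2\in\Sigma$ and $\omega_1,\omega_2\ge0$ with $\omega_1+\omega_2=1$ such that
\begin{equation}\label{eq:gap}
\sum_k\omega_kN(c_k)+\Big|\sum_k\omega_k\mu(c_k)\Big|\le\max_kJ(G_{c_k})+C(\eps^2+nr^2).
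\end{equation}
\end{lem}

\begin{proof}
Write $c=|c|e^{i\vartheta}$. In \eqref{eq:delta}, the factor $c^*/\bar c$ equals $1$ for $0\le\vartheta\le\pi$ and $e^{2i\vartheta}$ for $\pi\le\vartheta\le2\pi$. The last factor has a continuous logarithm on the sphere by Lemma \ref{lem:est}(b). So $\delta_c$, which matters only modulo $\pi$, can be chosen continuous in $(|c|,\vartheta)\in(0,\infty)\times\bR$, and it increases by $\pi$ when $\vartheta$ increases by $2\pi$.

For large $T$, the function $\delta_c+\nu-\pi/2$ has opposite signs on the sides $\vartheta=\pm T$ of the rectangle $[r,1/r]\times[-T,T]$. Its zero set separates these sides, so it contains a continuum joining the other two. We obtain a continuum $\mathcal C$ in the $c$-plane that joins $|c|=r$ to $|c|=1/r$, and on which $\cos(\delta_c+\nu)=0$.

By \eqref{eq:mu},
\begin{equation}\label{eq:2mu}
2\mu=A_+-A_-+v_+-v_-+2\kappa y\,(1-|c|^{-2}).
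\end{equation}
Thus $\mu$ varies by $O(\eps)$ on each $\partial\Delta_j$. Suppose that (i) and (iii) fail. Then the sign of $\mu$ is continuous on $\mathcal C\setminus\Delta$ and constant on each $\mathcal C\cap\partial\Delta_j$. Extend it by this constant to $\mathcal C\cap\Delta_j$. The result is a continuous function $\mathcal C\to\{\pm1\}$, so it is constant. If it is $+1$, take a point of $\mathcal C$ with $|c|=r$; otherwise take one with $|c|=1/r$. By \eqref{eq:2mu}, (ii) holds.

To prove \eqref{eq:gap} we use \eqref{eq:J}. In cases (i) and (ii) take $c_1=c_2=c$ and note that $|\mu|-u\mu\le Cnr^2$. In case (iii) choose the weights so that $\sum\omega_k\mu(c_k)=0$. Then
\[
\sum_k\omega_ku(c_k)\mu(c_k)=\omega_2\big(u(c_2)-u(c_1)\big)\mu(c_2)=O(\eps^2).\qedhere
\]
\end{proof}

For Theorem \ref{thm:main} we also need the behavior of the family near $c=0$. Put
\[
Y_c:=\frac{X^2}{(X+i)^2D_c},\qquad
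\widetilde F_c:=\frac{(1-c/X)^2}{1+|c|^2}\cdot\frac{Y_c}{Y_c(t_0)} .
\]
Since $|Y_c(t_0)|=1$, this is a unimodular multiple of $F_c$ with $c^*$ replaced by $c$.

\begin{lem}\label{lem:zero}
For small $|c|$ the numbers $\widetilde F_c(\pm t_0)$ and $\partial_\pm\widetilde F_c$ are real analytic in $c$, and
\begin{align*}
\widetilde F_c(t_0)&=(1+|c|^2)^{-1},&
\partial_+\widetilde F_c&=-E+2i\kappa c-i\tau+O(|c|^2),\\
\widetilde F_c(-t_0)&=-e^{2i\chi}c^2+O(|c|^3),&
\partial_-\widetilde F_c&=2i\kappa e^{2i\chi}c+O(|c|^2).
\end{align*}
\end{lem}

\begin{proof}
Near $c=0$, the functions $\log S_c$ and $\log D_c$ are analytic in $t$, $\Re c$ and $|c|^2$. This gives the analyticity. For real $c$ and $x$, with $\sigma=\sigma(x)$, we have
\begin{equation}\label{eq:Y}
\frac1{|Y_c[x]|}=\frac{1+x^2}{x^2}\,S_c[x]=\frac{(1-c/x)^2+(1-c/\sigma)^2|\sigma'|}{1+c^2}.
\end{equation}
Cauchy's theorem for $x^{-1}\log(D_0[x]/D_0[\infty])$ shows that
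\[
\arg\frac{D_0[0]}{D_0[\infty]}=-\frac1\pi\int_\bR\log S_0[x]\,\frac{dx}x=-2\chi .
\]
Hence $\widetilde F_c=-e^{2i\chi}(X-c)^2(1+O(|c|+|X|))$ near $-t_0$. This gives both formulas at $-t_0$.

At $t_0$ we have $\partial_+\log(1-c/X)^2=2i\kappa c$ and $\Im\partial_+\log Y_c=-(\log S_c)'(t_0)=-\tau$. It remains to show that $\partial_+\log|Y_c|=-E+O(|c|^2)$. As this quantity is analytic in $\Re c$ and $|c|^2$, we may take $c$ real. By \eqref{eq:outer} and \eqref{eq:Y}, its value at $c=0$ is $-E$. We may differentiate under the integral sign, because $\log(S_c/S_0)$ is analytic on $\bR\cup\{\infty\}$ and vanishes at $x=\infty$. The derivative at $c=0$ is $2\kappa/\pi$ times
\[
\pv\int_\bR\frac{1/x+|\sigma'|/\sigma}{1+|\sigma'|}\,dx
=\pv\int_\bR\Big(\frac1\sigma-\frac1x\Big)\frac{|\sigma'|\,dx}{1+|\sigma'|},
\]
where we subtracted $\pv\int dx/x=0$. The substitution $x\mapsto\sigma(x)$ preserves the measure $|\sigma'|\,dx/(1+|\sigma'|)$ and changes the sign of the bracket. It does not affect the principal value, since at $0$ and at $\infty$ the integrand is $O(1/|x|)$ and $x\sigma(x)\to1$. So the derivative is $0$.
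\end{proof}

\subsection{Proof of Theorem \ref{thm:uniform}}

Take $\eps=C_0n^{-1/2}$ and $r=1/n$. Then $\eta+\eps^2+nr^2=O(1/n)$. We have to show that $B=\beta+O(1/n)$.

First apply Lemma \ref{lem:choice} with $\nu=0$. Averaging the inequalities of Lemma \ref{lem:dual} for $c_1$ and $c_2$ with the weights $\omega_k$, and using \eqref{eq:gap}, we get
\begin{equation}\label{eq:betaup}
\beta\le\max_kJ(G_{c_k})+C(\eps^2+nr^2).
\end{equation}
Here $|\sin\delta_{c_k}|=1$. So Proposition \ref{prop:lower} and \eqref{eq:J} give $\beta\le B+O(1/n)$.

Next apply Lemma \ref{lem:choice} with $\nu=\arctan(\tau/N)$. Then $N\cos\delta_c=\tau\sin\delta_c$ on $\Sigma$. Averaging the inequalities of Proposition \ref{prop:upper}, and using \eqref{eq:gap}, we find $c\in\Sigma$ with
\[
B\le J(G_c)+O(1/n),\qquad |\cos\delta_c|\le|\tau|/N\le C/n .
\]
If $\cos\delta_c=0$, then $J(G_c)\le\beta$. Otherwise choose $\vartheta\in(0,\pi)$ with $\cos(\delta_c+\vartheta)=0$, and let
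\[
b_\vartheta:=\frac{X-e^{i\vartheta}}{X-e^{-i\vartheta}}.
\]
This function is holomorphic in $\Omega$ and unimodular on the boundary, with $b_\vartheta(t_0)=1$, $b_\vartheta(-t_0)=e^{2i\vartheta}$ and $\partial_\pm|b_\vartheta|=-2\kappa\sin\vartheta$. Hence $b_\vartheta G_c$ is admissible, and
\[
\beta\ge J(b_\vartheta G_c)=J(G_c)-2\kappa|\cos\delta_c| .
\]
In both cases $B\le\beta+O(1/n)$. \qed

\medskip
The proof of \eqref{eq:betaup} did not use any lower bound for $\eps$ or $r$. Letting both tend to $0$, we obtain the explicit description
\begin{equation}\label{eq:beta}
\beta=\sup\{N(c)+u(c)\mu(c):\ c\ne0,e_0,e_1,\ \cos\delta_c=0\}.
\end{equation}

To derive \eqref{eq:segment}, let $K=[-1,1]$ and $z_0=x$. Then $X(-t)=1/X(t)$ and $w$ is even. For $c=e^{i\vartheta}$ with $0<\vartheta<\pi$ we get $\lambda_c\equiv1/2$, so $F_c$ is a unimodular multiple of $b_\vartheta/2$. Thus $\mu=0$, $N=na_+-2\kappa\sin\vartheta$ and $\delta_c\equiv n\alpha+\vartheta\pmod\pi$. If $\cos n\alpha\ne0$, Lemma \ref{lem:dual} gives $\beta=na_+-2\kappa|\cos n\alpha|$. In the original scale, $a_\pm=(1-x^2)^{-1/2}$, $2\kappa=(1-x^2)^{-1}$ and $\alpha=\arccos x$. The points with $\cos n\alpha=0$ are covered by the continuity of $B_n$.

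\subsection{Proof of Theorem \ref{thm:main}}

Now $\Pi=\Phi^n$. Take $\eps=\eps_0$ and $r=e^{-n}$, so that $\eta+nr=O(q^n)$ for some $q<1$. For small $|c|$ define
\[
\Lambda(c,s,\varphi):=\Big|a_+\widetilde F_c(t_0)+s\,\partial_+\widetilde F_c
-e^{2i\varphi}\big(a_-\widetilde F_c(-t_0)+s\,\partial_-\widetilde F_c\big)\Big| .
\]
If $c^*$ is replaced by $c$, then $|f_c'(t_0)|=n\Lambda(c,1/n,n\alpha)$. We claim that for every small fixed $r_1>0$,
\begin{equation}\label{eq:max}
B_n(z_0)=n\max_{|c|\le r_1}\Lambda(c,1/n,n\alpha)+O(q^n).
\end{equation}

The lower bound is Proposition \ref{prop:lower}. For the upper bound apply Lemma \ref{lem:choice} with $\nu=\arctan(\tau/N)$. By \eqref{eq:2mu}, $\mu(c)\le0$ implies
\[
2\kappa y/|c|^2\ge n(a_+-a_-)-C,
\]
and hence $\Im c<0$ and $|c|=O(1/n)$. This rules out (iii) and the second alternative in (ii). So there is a $c\in\Sigma$ for which either
\[
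\mu=0,\ \ \Im c<0,\ \ |c|=O(1/n),\qquad\text{or}\qquad |c|=e^{-n},\ \ 0<\mu\le Cn .
\]
In the second case $u$ and $|\sin\delta_c|$ are $1+O(e^{-n})$, since $\tau=O(|c|)$. In both cases Proposition \ref{prop:upper} and \eqref{eq:fc} give
\[
B_n(z_0)\le N|\sin\delta_c|+\mu+O(q^n)\le|f_c'(t_0)|+O(q^n).
\]
In the first case $c^*=c$. In the second, replacing $c^*$ by $c$ changes $f_c'(t_0)$ by $O(ne^{-n})$. This proves \eqref{eq:max}.

Put $\xi:=\varphi+\chi$, and write $c=e^{-i\xi}(x_1+ix_2)$ with real $x_1,x_2$. By Lemma \ref{lem:zero}, $\Lambda$ is real analytic for small $|c|$ and $|s|$. The expression inside the modulus has imaginary part $O((|c|+|s|)^2)$. So, up to an error $O((|c|+|s|)^3)$, the function $\Lambda$ equals
\begin{multline*}
a_+-sE-a_+|c|^2+a_-\Re(e^{2i\xi}c^2)+2\kappa s\Im\big((e^{2i\xi}-1)c\big)\\
=a_+-sE-(a_+-a_-)x_1^2-(a_++a_-)x_2^2+4\kappa s\,x_1\sin\xi .
\end{multline*}
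Since $a_+>a_-$, the Hessian of $\Lambda$ in $c$ is negative definite on $|c|\le r_1$ if $r_1$ and $|s|$ are small. By the implicit function theorem, the maximum is attained at a critical point $c(s,\varphi)=O(s)$, which is real analytic and $\pi$-periodic in $\varphi$. Maximizing the quadratic polynomial, we find
\[
\max_{|c|\le r_1}\Lambda(c,s,\varphi)=a_+-sE+\frac{4\kappa^2\sin^2(\varphi+\chi)}{a_+-a_-}\,s^2+s^3H(s,\varphi)
\]
with $H$ as required. Together with \eqref{eq:max} this proves the theorem. \qed

\section{The endpoints}

\begin{proof}[Proof of Theorem \ref{thm:end}]
We may assume that $z_0=\Gamma(0)$ and $\theta(0)=0$. The conformal map in the theorem is then $X=-\cot(\theta/2)$. Put $\rho:=X'$, $R(t):=\rho(t)+\rho(-t)$ and $\lambda:=\rho/R=1/(1+|\sigma'(X)|)$. The function $\lambda$ is analytic and positive on $\bR$, and $\lambda(0)=1/2$. Let $F$ be the outer function with modulus $\lambda$, and put $G:=\Phi^nF$ and $U:=G/\lambda=e^{-i\psi}$. Define $m$ and $\delta$ as before.

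The analytic function $\psi-n\theta$ does not depend on $n$. So \eqref{eq:U} holds in a fixed strip for large $n$. By \eqref{eq:outer}, with $\theta'(0)/2$ in place of $\kappa$,
\[
N:=\psi'(0)=\theta'(0)(n+\ell).
\]

Let $\deg P\le n$, $\|P\|_K\le1$ and $f=P\circ\Gamma$, so that $|f''(0)|=|\gamma'(1)P'(z_0)|$. The differentials $\rho\,dt=dX$ and $fR\,dt/U=(P/G)\,dX$ are holomorphic in $\Omega$. As in the proof of Proposition \ref{prop:upper}, the residues of $k_1$, and those of $k_2$, therefore add up to $O(q^n)$ for some $q<1$.

At $t=0$ we have $R=R_0t^{-2}(1+O(t^2))$, $\delta=Nt+\delta_3t^3+\cdots$ and $m=m_0+m_2t^2+\cdots$. Here $R_0>0$, and $\delta_3$ and $m_2$ are real and $O(n)$. The residues of $k_1$ and $k_2$ at $0$ are
\[
\frac{R_0e^{im_0}}N\Big(\frac{f''(0)}2+\Big(\frac{N^2}6+im_2+O(1)\Big)f(0)\Big)
\quad\text{and}\quad-\frac{R_0}N\Big(\frac{N^2}3+O(1)\Big).
\]
At every other pole, the residue of $k_2$ is positive and bounds the modulus of the residue of $k_1$. Since $|N^2/6+im_2|=N^2/6+O(1)$, it follows that $|f''(0)|\le N^2+O(1)$.

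Conversely, the second derivative at $0$ of
\[
e^{im_0}(G(t)+G(-t))=e^{-i(m-m_0)}(\cos\delta-i(2\lambda-1)\sin\delta)
\]
has real part $-N^2$. The construction in Proposition \ref{prop:lower} approximates this function by a polynomial of degree at most $n$, with error $O(q^n)$ in a fixed neighborhood of $K$. Hence $|\gamma'(1)|B_n(z_0)=N^2+O(1)$. Finally, $a_\pm(\Gamma(t))=\theta'(\pm t)/|\Gamma'(t)|$ shows that $M=\theta'(0)^2/|\gamma'(1)|$.
\end{proof}

\section{Sharpness of the error term}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) We use a cruder form of the residue argument, in which no constant depends on $t_0\in(0,\pi)$. Let $\deg P\le n$, $\|P\|_K\le1$ and $f=P\circ\Gamma$. Put
\begin{gather*}
R(t):=\frac1{4\sin^2\frac12(t-t_0)},\qquad m(t):=\frac n2(\theta(t)+\theta(-t)),\\
\delta(t):=\frac n2(\theta(t)-\theta(-t))-n\alpha+\frac\pi2 .
\end{gather*}
Then $\delta(t_0)=\pi/2$, and $2e^{-im}\sin\delta$ is a combination of $\Phi^n(t)$ and $\Phi^n(-t)$ with unimodular coefficients. So the $2\pi$-periodic functions $fRe^{im}/\sin\delta$ and $R\cot\delta$ have only real poles in $|\Im t|\le h_0$. On $\Im t=\pm h_0$ they are bounded uniformly in $n\ge1$ and $t_0$. With $t_1,t_2,\dots$ the zeros of $\sin\delta$ in a period, the residue theorem gives
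\[
|f'(t_0)+im'(t_0)f(t_0)|\le\sum_{j\ge1}\frac{R(t_j)}{\delta'(t_j)}+O(1)=\delta'(t_0)+O(1).
\]
Thus $|f'(t_0)|\le n\max(\theta'(t_0),\theta'(-t_0))+O(1)$. Since $\theta'$ has a positive minimum, division by $|\Gamma'(t_0)|$ proves (a).

(b) By Theorem \ref{thm:main} and $E>0$, it is enough to show that $a_+=a_-$ at finitely many points only. Otherwise $\theta'(t)\equiv\theta'(-t)$ by analyticity, and after a rotation of $\Phi$ the function $\theta$ is odd. Then $\Phi+1/\Phi$ is even in $t$, so it extends to an entire function of $z$ with a simple pole at $\infty$. This linear function maps $K$ onto $[-2,2]$, so $K$ is a segment.

(c) Here $t_0=\pi/2$, and the symmetry $K=-K$ gives $\theta(t+\pi)=\theta(t)+\pi$. Hence $a_+=a_-$, $\alpha=\pi/2$ and, by \eqref{eq:X}, $X(t+\pi)=-1/X(t)$. Take $c=-i$. Then $\tau=0$ and $Q_c\equiv1/2$, and the functions $w$, $S_c$, $\lambda_c$ and $F_c=1/(2D_c)$ have period $\pi$. It follows that $\mu=0$, $e^{2i\delta_c}=(-1)^n$ and $N=na_++E^*$, where $E^*$ does not depend on $n$. For odd $n$, Propositions \ref{prop:lower} and \ref{prop:upper} with $\eps=\eps_0$ give $B_n(0)=N+O(q^n)$.

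For odd $n$ the function $\Phi^n/2$ is admissible, and $J(\Phi^n/2)=na_+$. So $E^*\ge0$ by Lemma \ref{lem:dual}. Suppose that $E^*=0$. By the same lemma, $D_c$ has constant argument on the boundary, so it is constant. Then $S_c\equiv1$, which means that $w$ is even. Hence, for a suitable real constant $b$, the function $Y:=X-1/X-b$ is odd in $t$.

It follows that $Y^2$ is a rational function of $z$. Its only pole is a double pole at $0$, and it vanishes at the endpoints $\pm(1+i)$. So $Y^2$ is a nonzero multiple of $z^{-2}-(1+i)^{-2}$. As $Y$ is real on $K$, the points $z^{-2}$ with $z\in K\setminus\{0\}$ lie on a straight line. But $(x+ix^3)^{-2}$ has unbounded real part, while its imaginary part $-2/(1+x^4)^2$ is bounded and not constant. This contradiction shows that $E^*>0$.
\end{proof}

\end{document}
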